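\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\title{Ramification and the Density of Hyperbolicity\\ for Tame $p$-adic Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

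\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
For $p>d$, we prove that hyperbolicity is dense among rational functions of degree $d$ over $\CC_p$, away from three explicit configurations in the Berkovich line. For quadratic rational functions no exception is needed.
\end{abstract}

\section{Introduction}

A complex rational function is hyperbolic if it expands its Julia set. A conjecture going back to Fatou predicts that such functions are dense in every degree. Over $\CC_p$, Benedetto \cite{Be01} showed that the corresponding expansion property is governed by the position of the critical points. Following him, we call $\varphi\in\CC_p(z)$ \textbf{hyperbolic} if its Julia set contains no critical point. The $p$-adic form of Fatou's problem asks whether a critical point can remain in the Julia set throughout an open subset of $\Rat_d(\CC_p)$, the space of rational functions of degree $d\ge2$.

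This article attacks the problem when $p>d$. In this range Faber \cite{Fa} proved that the Berkovich ramification locus lies in the hull of the critical points, and one motivation for his work was its expected use in dynamics. Tameness lets us compute the tree spanned by a critical orbit from finitely many of its cross-ratios. We then compare the number of these parameters with the number of critical points.

Say that $\varphi$ is \textbf{algebraic} if its coefficients lie in $\overline\QQ_p$. Say that it is \textbf{exceptional} if at least one of the following holds.
\begin{itemize}
\item[(E1)] At some periodic type~II point, the first return map reduces to a flexible Latt\`es map.
\item[(E2)] The Berkovich Julia set contains a nondegenerate segment.
\item[(E3)] Some indifferent periodic Fatou component has at least four boundary points, and they do not all lie in one cycle.
\end{itemize}

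\begin{thmA}[Density of Hyperbolicity]
Let $p>d\ge 2$. Every nonempty open subset of $\Rat_d(\CC_p)$ contains either a ball of hyperbolic functions, or a ball in which every algebraic function is non-hyperbolic and exceptional.
\end{thmA}

Nothing is assumed about the critical orbits. They may be recurrent, and any number of them may lie in the Julia set. In two cases the second alternative can be ruled out.

\begin{thmB}[Quadratic Functions]
For odd $p$, the hyperbolic functions contain a dense open subset of $\Rat_2(\CC_p)$.
\end{thmB}

\begin{thmC}[Totally Invariant Components]
Let $p>d$. Every $\varphi\in\Rat_d(\CC_p)$ with a totally invariant Fatou component is a limit of hyperbolic functions.
\end{thmC}

These results fall short of full density. Exceptional functions exist, and we do not prove that hyperbolicity is dense among them. The case $p\le d$ is not treated.

The closest earlier work is Kiwi's description of cubic polynomials and quadratic rational functions over Puiseux series \cite{Ki06,Ki14}, and the study of the tame shift locus by Kiwi and Nie \cite{KN}. Stability of $p$-adic Julia sets is studied in \cite{BL,Si}. The complex transversality arguments rest on Thurston's contraction principle \cite{DH}, which does not survive reduction modulo $p$. We use a dimension count instead, in the spirit of McMullen and Sullivan \cite{MS}.

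Suppose that a critical point is persistently in the Julia set. We show that all cross-ratios of its orbit are defined over one Noetherian complete local ring $R$ of mixed characteristic, of dimension at least $2d-1$. Each prime of $R$ determines a degenerate dynamical system on a tree of spheres, of the kind considered in \cite{Ar,Ki15}. Once one critical point has been spent, these systems have too few moduli to fill a component of $\operatorname{Spec}R/p$. This forces a degeneration into residue characteristic zero, where it contradicts the fact that a postcritically finite complex map has no indifferent cycle. Conditions (E1)--(E3) account for the moduli that are not attached to a critical point.

Section~\ref{S:conv} fixes notation and recalls the results we use. Section~\ref{S:moduli} bounds the moduli of a reduced map in terms of its critical orbits. In Section~\ref{S:ring} we construct $R$, and in Section~\ref{S:count} we carry out the count. The three theorems are proved in Section~\ref{S:density}.

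\section{Notation and Conventions}\label{S:conv}

\subsection{The Berkovich Line}

Our general references are \cite{BR,Be19}. Let $k$ be a complete algebraically closed non-Archimedean field, let $\Berk$ be its Berkovich line, and put $\HH=\Berk\smallsetminus\PP^1(k)$. The point attached to the disk $D(a,r)$ is $\zeta_{a,r}$, and $x\vee y=\zeta_{x,|x-y|}$ for $x,y\in k$. A \textbf{direction} at $x$ is a component of $\Berk\smallsetminus\{x\}$. A rational function $\varphi$ induces a \textbf{tangent map} $\varphi_x$ from directions at $x$ to directions at $\varphi(x)$. For $x$ of type~II, this is a rational function over the residue field whose degree is the multiplicity of $\varphi$ at $x$.

For $S\subset\PP^1(k)$, a \textbf{vertex} of $\Hull(S)$ is a point at which at least three directions meet $S$. An \textbf{edge} is a segment joining two adjacent vertices, so edges have finite length. The \textbf{core} of $S$ is the hull of the vertices.

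\subsection{Tame Covers}

Let $B$ be a normal local domain with fraction field $F$. A subset $S\subset\PP^1(F)$ is \textbf{stable} over $B$ if, for any four distinct points of $S$, the cross-ratio
\[
[a,b;c,d]=\frac{(a-b)(c-d)}{(a-c)(b-d)}
\]
or its inverse lies in $B$. A finite stable set has a stable model over $B$ \cite{GHP}. Let $e$ be an edge of the dual tree of the closed fiber. Choose $a,b$ in distinct directions pointing away from $e$ at one end, and $c,d$ likewise at the other end. Then $\eps_e=[a,b;c,d]$ is the smoothing parameter of the corresponding double point, up to a unit. Every cross-ratio is a unit times $\prod\eps_e^{\pm1}$, where $e$ runs over a path. For a valuation centered at a prime $\qq\subset B$, the core of $S$ is obtained by collapsing the edges with $\eps_e\notin\qq$.

The moduli space of admissible covers of degree $d$ is finite over $\overline M_{0,n}\otimes\ZZ[1/d!]$; see \cite{Mo,ACV}. We use this in the following form.

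\begin{prop}\label{P:adm}
Suppose $d!\in B^\times$. Let $\varphi\in F(z)$ have degree $d$, and let $S$ be a finite stable set of at least three points that contains the critical values. Suppose $\varphi^{-1}(S)\subset\PP^1(F)$. Then $\varphi^{-1}(S)$ is stable, and $\varphi$ extends to a finite map of stable models which is \'etale away from the marked points and double points. The double points of the source are the preimages of those of the target, and near each of them the map has the form $(\xi,\eta)\mapsto(\xi^m,\eta^m)$.
\end{prop}

In particular, if $e$ maps to $e'$ with multiplicity $m$, then $\eps_e^m/\eps_{e'}$ is a unit. When the residue characteristic of $k$ is zero or exceeds $\deg\varphi$, we have these standard consequences.
\begin{itemize}
\item[(T1)] If $S$ is finite, has at least three points, and contains the critical values, then the core of $\varphi^{-1}(S)$ is the preimage of the core of $S$. Vertices map to vertices. Each edge maps homeomorphically onto an edge, and its length is multiplied by the multiplicity.
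\item[(T2)] If $D$ is a direction at $x$ and $\varphi_x(D)$ contains no critical value, then $\varphi$ maps $D$ isomorphically onto $\varphi_x(D)$.
\item[(T3)] If $Q$ is a finite set of at least three directions containing the critical values of $\varphi_x$, then the cross-ratios of $\varphi_x^{-1}(Q)$ are algebraic over those of $Q$.
\end{itemize}

\subsection{Dynamics}

Write $J\subset\Berk$ for the Julia set of $\varphi$. A direction that meets $J$ is a \textbf{Julia direction}. A \textbf{flexible Latt\`es map} is the quotient by $\pm1$ of a map $z\mapsto mz+\beta$ of an elliptic curve, where $m\in\ZZ$, $|m|\ge2$ and $2\beta=0$. It has degree $m^2$ and four postcritical points. Over $\CC_p$ we use two theorems.
\begin{itemize}
\item[(D1)] (Rivera-Letelier \cite{RL}; see \cite[Ch.~9]{Be19}.) A periodic Fatou component is attracting or indifferent. An indifferent component $U$ is the complement of finitely many closed disks, and $\varphi$ is injective with multiplicity one on it. Its boundary points are periodic of type~II, with return maps of degree at least two. A cycle in $\HH$ along which the multiplicity is one lies in indifferent components. We call $\Hull(\partial U)$ the \textbf{skeleton} of $U$.
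\item[(D2)] (Benedetto \cite{Be00}.) An algebraic function of degree $d<p$ has no wandering Fatou component.
\end{itemize}
For a function as in (D2), every classical Fatou point eventually enters a closed disk that an iterate maps into itself. So the point remains Fatou when it and the function are perturbed. Moreover, a Fatou point whose orbit stays in a finite subtree of $\HH$ eventually enters an indifferent component.

Given a type~II point $\zeta$, set $\Sigma=\Hull(\{\zeta\}\cup\varphi^{-1}(\zeta))$.

\begin{lem}\label{L:sigma}
If $x\in\HH$ has two Julia directions, then its orbit meets $\Sigma$. If a type~II cycle avoids $\Sigma$, then its return map reduces to a polynomial in a suitable coordinate.
\end{lem}

\begin{proof}
If $x\notin\Sigma$, a direction at $x$ that omits $\zeta$ also omits $\varphi^{-1}(\zeta)$. Its image is therefore a direction at $\varphi(x)$ that omits $\zeta$. If the orbit of $x$ avoids $\Sigma$, we may repeat this indefinitely, and both assertions follow.
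\end{proof}

\begin{lem}\label{L:finite}
An algebraic function of degree $d<p$ has only finitely many indifferent components that are not disks. Each of their boundary points has infinitely many Julia directions.
\end{lem}

\begin{proof}
Let $x$ be a boundary point of such a component $U$, and let $D$ be the direction at $x$ containing $U$. It is a periodic Julia direction of multiplicity one. The return map has degree at least two, so the backward orbit of $D$ is infinite. This gives the second assertion.

Let $K/\QQ_p$ be a finite extension over which $\varphi$ and its critical points are defined. By (T2), some direction in the cycle of $D$ contains a critical value, and then each direction in that cycle meets $\PP^1(K)$. At a ramified point $y$ in the cycle of $x$, two further directions are ramified, and these contain critical points \cite[\S3.3]{Fa}. Hence $y$ is the median of three points of $\PP^1(K)$. It follows that all points of its cycle lie at integral distance from the Gauss point, in the normalization given by $K$. Only finitely many points of $\Sigma$ have this property, so Lemma~\ref{L:sigma} leaves finitely many possibilities for $x$. For each of them there are finitely many possibilities for $D$, since its cycle contains a critical value.
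\end{proof}

\section{Moduli of Tangent Maps}\label{S:moduli}

The return map at a periodic type~II point may have large degree, but it is a composition of maps of degree at most $d$. We need Thurston's rigidity theorem for such compositions in characteristic $p$. Related results appear in \cite{BIJL,Le,In}. We deduce the form we need from work of Favre and Rivera-Letelier, using an argument modeled on Liv\v sic's theorem.

\begin{prop}\label{P:rigid}
Let $F$ be the function field of a curve over $\overline\FF_p$, and let $\Phi\in F(z)$, of degree at least two, be a composition of maps of degree less than $p$. If $\Phi$ is postcritically finite and not isotrivial, then it is a flexible Latt\`es map.
\end{prop}

\begin{proof}
At every place $v$ the function $\Phi$ is tame. We use the following results of \cite[Th\'eor\`eme~C, Corollaire~D]{FRL} on tame functions. The Lyapunov exponent $\chi_v$ of the equilibrium measure $\rho_v$ is nonnegative. If $\chi_v=0$, then no classical cycle is repelling, and $\Phi$ either has potential good reduction or is \textit{affine Bernoulli}. The latter means that there is a segment $I\subset\HH$ with $\Phi^{-1}(I)=I_1\cup\dots\cup I_r\subset I$, where $r\ge2$ and each $I_j$ maps affinely onto $I$ with dilation $d_j\ge2$.

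Place a fixed point at $\infty$. The zeros and poles of $\Phi'$ are preperiodic, and Mahler's formula \cite{PST} gives $\sum_v\int\log|z-\alpha|_v\,d\rho_v=\hat h(\alpha)=0$ for every preperiodic $\alpha$. Thus $\sum_v\chi_v=0$, and each $\chi_v$ vanishes. So every multiplier of $\Phi$ lies in $\overline\FF_p$. Since $\Phi$ is not isotrivial, it fails to have potential good reduction at some place \cite{Ba}. We work at that place, and pass to an iterate so that $r\ge3$.

Order the $I_j$ along $I$, and choose a coordinate with $I\subset(0,\infty)$. Let $A$ and $A_j$ be the open annuli along $I$ and $I_j$. Then $\Phi:A_j\to A$ is \'etale of degree $d_j$, which is prime to $p$. Write $e_j=\pm d_j$ for its leading exponent, and put $g=\Phi|_{A_2}$ and $e=e_2$. Consider the forms $(1+h)\,dz/z$ on $A$, where $|h|\le1$ and $h$ has no constant term. Since $I_2$ lies in the interior of $I$, the trace operator $(e/d_2)g_*$ is a contraction on this set. Let $\omega$ be its fixed point, and write
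\[
\Phi^*\omega=e_ju_j\,\omega\quad\text{on }A_j,\qquad |u_j-1|<1 .
\]
Because multipliers lie in $\overline\FF_p$, the product of the $u_j$ along any classical cycle in $\bigcup A_j$ equals $1$.

We claim that $u_2=1$. Scale $z$ so that $g$ fixes the Gauss point with reduction $z^e$. If the claim fails, write $1/u_2=1+ch$, where $|c|<1$ and $h$ reduces to a nonzero Laurent polynomial $\tilde h$. The choice of $\omega$ says that $h$ has trace zero, so no exponent of $\tilde h$ is divisible by $e$. Every residue class $\tau\neq0$ with $\tau^{e^n}=\tau$ contains a fixed point of $g^n$. Hence
\[
\sum_{i<n}\tilde h(\tau^{e^i})=0\quad\text{whenever }\tau^M=1,
\]
where $M$ is the prime-to-$p$ part of $|e^n-1|$. Take $n$ large and prime to $p$, so that $M$ is comparable to $|e|^n$. Suppose that $m\equiv m'e^i\pmod M$ for exponents $m,m'$ of $\tilde h$ and some $0\le i<n$. Then $m=m'e^i$ if $i\le n/2$, and $me^{n-i}=m'$ otherwise. This forces $i=0$ and $m=m'$. So the displayed relation contradicts the independence of characters.

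For $j\ne2$, the classical cycles with itineraries $j,2,2,\dots,2$ now give infinitely many zeros of $u_j-1$ in a closed subannulus of $A_j$. Thus $u_j=1$ for every $j$.

Let $D$ be either component of $\Berk\smallsetminus A$. Some component of $\Phi^{-1}(D\cup A)$ consists of $A_j$, $A_{j+1}$ and the region between them, and it lies in $A$. Taking the norm of $\omega$ from this component shows that a power of $\omega$ extends meromorphically over $D$. We obtain a rational differential $\theta=\omega^s$ with $\Phi^*\theta/\theta$ constant. The same holds for the original map, because the corresponding ratio is a rational function invariant under an iterate.

Put $\nu(z)=1+\operatorname{ord}_z(\theta)/s$. Then $\nu(z)=\deg_z(\Phi)\,\nu(\Phi(z))$ and $\sum(1-\nu)=2$. So $\nu$ takes values in $\{0,1,\frac12,\frac13,\dots\}$, and the set $\{\nu<1\}$ is forward invariant and contains the critical values. If it had at most three points, the finiteness of tame three-point covers would make $\Phi$ isotrivial. Hence it consists of four points with $\nu=\frac12$, and $\Phi$ lifts to the elliptic curve branched over them. That curve is not isotrivial, so its endomorphism ring is $\ZZ$.
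\end{proof}

Now let $k_0$ be $\FF_p$ or a finite extension of $\QQ_p$. Consider a function $\Phi$ of degree at least two over an extension of $k_0$; in characteristic $p$, assume that it is a composition of maps of degree less than $p$. Let $a_1,\dots,a_n$ be points such that each critical orbit is finite or meets the orbit of some $a_i$. Let $M$ be the algebraic closure of the field of moduli of $(\Phi;a_1,\dots,a_n)$ over $k_0$.

\begin{prop}\label{P:moduli}
\begin{enumerate}
\item If $\trdeg_{k_0}M>n$, then $\Phi$ is a non-isotrivial flexible Latt\`es map and no $a_i$ is preperiodic.
\item Suppose that the characteristic is zero and $\trdeg_{k_0}M=n$. Fix an isomorphism $\overline{k_0}\cong\CC$. If a nonempty product of multipliers of $\Phi$ lies in $\CC^\times$, then its absolute value exceeds $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Spread the data out over a variety $W/\overline{k_0}$ that is quasi-finite over the moduli space, with $\dim W=\trdeg M\ge n$. We claim that every dense open subset of $W$ contains a subvariety of codimension at most $n$ on which all the $a_i$ are preperiodic.

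In characteristic $p$, take any closed point and impose the $n$ preperiodicity relations that hold there. In characteristic zero we cut down one step at a time, keeping the dimension at least the number of $a_i$ that are not preperiodic. By this inequality, $(\Phi,a_i)$ is not isotrivial if $a_i$ is not preperiodic. DeMarco's theorem \cite[Thm.~1.1]{De} says that such a marked point is active. By Montel's theorem it becomes preperiodic along a hypersurface, and the claim follows.

On these subvarieties $\Phi$ is postcritically finite. Part (2) follows, because every cycle of a postcritically finite complex map is repelling or superattracting. In part (1) the subvarieties have positive dimension, and $\Phi$ is not isotrivial on them. By Proposition~\ref{P:rigid} or Thurston's theorem \cite{DH}, they consist of flexible Latt\`es maps. These maps form a constructible set, so $\Phi$ is one of them. It contributes at most one modulus, and each $a_i$ contributes one only if it is not preperiodic.
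\end{proof}

\section{Persistent Critical Orbits}\label{S:ring}

From now on $p>d$ and $N=2d-2$.

\subsection{A Ball without Collisions}

\begin{prop}\label{P:ball}
Let $\mathcal U\subset\Rat_d(\CC_p)$ be a nonempty open set with no algebraic hyperbolic member. After a constant change of coordinate, there are a closed polydisk $\Lambda\subset\mathcal U$, an analytic repelling periodic point $b$, and a critical value $v$ with the following properties.
\begin{enumerate}
\item The critical points are simple, and the $N$ critical values are analytic functions on $\Lambda$.
\item At every algebraic parameter, $v$ lies in $J$ and has infinite orbit.
\item Let $x$ and $y$ be analytic on a subpolydisk, and let each be a critical value, a forward image of $v$, or an iterated preimage of $b$. Then $x-y$ vanishes identically or nowhere.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the members of $\mathcal U$ have $N$ distinct critical values. Choose an algebraic member with as many Fatou critical points as possible. On a small polydisk $\Lambda$ around it these points stay Fatou, so the remaining critical points lie in $J$ at every algebraic parameter. Call these \textit{persistent}, and let $v$ be the image of one of them. A tame function with a classical Julia point has a classical repelling cycle \cite[Corollaire~D]{FRL}. Shrinking $\Lambda$, we may follow a repelling periodic point $b$ analytically. We may also place $\infty$ in a disk that is Fatou and free of critical values for all parameters.

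No critical point is preperiodic throughout $\Lambda$. Otherwise every member of $\Rat_d$ would have a preperiodic critical point. This fails for $t\psi$ when $\psi$ is a general function fixing $\infty$ and $|t|$ is large.

Next, no critical orbit meets $b$ at any parameter. Suppose that a point $x$ on a persistent orbit did so. Then $x-b$ has an isolated algebraic zero on some line in $\Lambda$. Near this parameter, pull back a constant Fatou point close to $b$ by the inverse branch that fixes $b$. We get Fatou points $b_n$ converging uniformly to $b$. For large $n$, Rouch\'e's theorem gives an algebraic zero of $x-b_n$, which is impossible.

A finite \'etale cover of a disk of degree less than $p$ is trivial. Hence, on any disk in $\Lambda$, the iterated preimages of $b$ are analytic functions. Their graphs are disjoint from one another and from the critical orbits. A nowhere vanishing function on a disk has constant absolute value, and the preimages of $b$ accumulate everywhere on $J$. So any point $x$ on a persistent orbit, and any preimage $x$ of $b$, is a uniform limit of distinct preimages of $b$. Hurwitz's theorem gives (3) for any two such functions. The other cases of (3) are clear, and (2) follows.
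\end{proof}

\subsection{The Tree of the Orbit}

Fix any algebraic $\varphi_0\in\Lambda$. Let $O$ be the union of the forward orbit of $v$ and the orbits of finitely many iterated preimages of $b$. By Lemma~\ref{L:finite}, we may choose the latter so that
\begin{equation}\label{E:boundary}
\text{each boundary point of a non-disk indifferent component of $\varphi_0$ is a vertex of $\Hull(O)$.}
\end{equation}
Let $V$ be the set of critical values, and put $P=O\cup V$. Then
\[
\varphi(O)\subset O,\qquad |P\smallsetminus O|\le N-1 .
\]

Shrink $\Lambda$ to a polydisk centered at $\varphi_0$. Let $A$ be its Tate algebra over a sufficiently large finite extension $K/\QQ_p$ with uniformizer $\pi$. Then $P\subset A$, and every unit $u\in A$ satisfies $u/u(0)\in1+\pi A^\circ$. Let $X$ be the closure of $O$ in $A$. By Proposition~\ref{P:ball}(3) and Hurwitz's theorem, distinct elements of $X\cup V$ differ by units. Evaluation at $\varphi_0$ is therefore an isometry on this set, and $X$ is compact and infinite.

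Let $T$ be the core of $P$ at the parameter $\varphi_0$. Normalize lengths by $\operatorname{ord}\pi=1$, so that they are integers. A vertex of $T$ is a \textbf{node} if it is a vertex of $\Hull(O)$, and a \textbf{joint} otherwise. An \textbf{arc} is an edge of $\Hull(O)$. Thus joints may divide an arc into several edges of $T$. By (T1), $\varphi_0$ maps nodes to vertices.

Choose $\delta>0$ so that each disk $D(x,\delta)$ with $x\in X$ has the following properties. It contains no pole, and no critical point or critical value outside $X$. It contains at most one critical point, and $\varphi_0$ has degree $2$ or $1$ on it according as it contains one or not. Neither the disk nor its image contains $X$.

A vertex $x\vee y$ with $x,y\in X$ and $|x-y|\le\delta$ is called \textbf{small}. Small vertices are nodes, and all but finitely many vertices are small. Since $X\subset J$, the orbit of a small vertex reaches one that is not small. Let $\Gamma$ be the finite tree spanned by the vertices that are not small and by the orbits of the maximal small vertices, each followed until it ceases to be small. Since $\varphi_0$ preserves the ordering on the disks $D(x,\delta)$, we have:
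\begin{itemize}
\item $\Gamma$ contains every edge adjacent to a joint;
\item $\varphi_0(\eta)\in\Gamma$ for each small vertex $\eta\in\Gamma$;
\item the orbit of each vertex $\xi$ enters $\Gamma$ after some least time $n(\xi)\ge0$, and $n(\xi)$ does not increase as $\xi$ moves toward $\Gamma$.
\end{itemize}

Let $E$ be the set of edges of $\Gamma$. We attach to every edge $e$ of $T$ a \textbf{formal length} $L(e)\in\ZZ[\frac12]^E$, which is nonzero and has nonnegative entries. If $e\in E$, it is the corresponding basis vector. Otherwise $\varphi_0$ maps $e$ homeomorphically onto a path, with constant multiplicity $m\in\{1,2\}$, and we set
\[
L(e)=\frac1m\sum_{e'\subset\varphi_0(e)}L(e').
\]
This recursion terminates, by induction on $n$ at the lower end of $e$. Write $L[\xi,\eta]$ for the sum of the formal lengths along a path. Let $\ell:\QQ^E\to\QQ$ be the linear form given by the lengths of the edges of $\Gamma$. Then $\ell(L(e))$ is the length of $e$.

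\subsection{A Noetherian Ring of Cross-Ratios}

Choose one point of $P$ in each component of $\Berk\smallsetminus\Gamma$ that meets $P$, taking it in $O$ when possible. This gives a finite set $P_0$ with core $\Gamma$. Put
\[
P_1=P_0\cup V\cup\varphi(P_0\cap O).
\]
After shrinking $\Lambda$ and enlarging $K$ once more, we have $\varphi^{-1}(P_1)\subset\PP^1(A)$. For each edge $e$ of $T$ choose a cross-ratio $\eps_e$ as in Section~\ref{S:conv}, using points of $P_0$ if $e\in E$.

Let $G\subset\ZZ[\frac12]^E$ be the group generated by all the $L(e)$. For $L\in G$, the binomial series defines
\[
\eps^L=\pi^{\ell(L)}\prod_{e\in E}\bigl(\eps_e/\eps_e(0)\bigr)^{L_e}\in A^\times .
\]
If a critical point is recurrent, $G$ need not be finitely generated. Let $G_0$ be the intersection of the kernels of all homomorphisms $G\to\ZZ$. Since $G$ has finite rank, $G=G_0\oplus G_1$ with $G_1$ free of finite rank. Consequently $\operatorname{Hom}(G_0,\ZZ)=0$ and $\ell(G_0)=0$.

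Let $g_1,\dots,g_r$ consist of the cross-ratios of $P_1$ that lie in $A^\circ$, together with the $\eps^L$ for $L$ in a basis of $G_0\cap\ZZ^E$. Let $R_0$ be the image of the map $K^\circ[[Y_1,\dots,Y_r]]\to A^\circ$ given by $Y_i\mapsto g_i-g_i(0)$. Adjoin to its fraction field the $\eps^L$ with $L\in G_1$ and the cross-ratios of $\varphi^{-1}(P_1)$. Let $R$ be the normalization of $R_0$ in this finite extension.

Then $R$ is finite over $R_0$. So it is a compact, normal, Noetherian complete local subring of $K^\circ+\pi A^\circ$, with maximal ideal $\mm=R\cap\pi A^\circ$. Since $p$ is odd, $1+\mm$ is $2$-divisible, and so $\eps^L\in R^\times$ for all $L\in G_0$. By normality, $\eps^L\in\mm$ for every nonzero $L\in G$ with nonnegative entries.

\begin{prop}\label{P:ring}
The set $P$ is stable over $R$, and $\eps_e\in R^\times\eps^{L(e)}$ for every edge $e$ of $T$. Moreover, $\dim R\ge N+1$.
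\end{prop}

\begin{proof}
For $a\in P_0$, let $D_a$ be the component of $\Berk\smallsetminus\Gamma$ containing $a$, and let $\eta_a$ be its boundary point. Let $z_a$ be the coordinate that sends $a$ to $0$ and sends points of $P_0$ in two other directions at $\eta_a$ to $1$ and $\infty$. It is a local parameter along the section $a$ of the stable model of $P_0$. Hence:
\begin{itemize}
\item[$(*)$] A cross-ratio of points of $X\cup V$ is the product of a monomial in the $\eps_e$ with $e\in E$, of factors $(z_a(x)-z_a(y))^{\pm1}$ for pairs lying in one disk $D_a$, and of an invertible power series over $R$ in the coordinates of the four points.
\end{itemize}

Suppose that $D_a$ contains two points of $X$. Then $\eta_a$ is small. We take the points defining $z=z_a$ in $O$, with the pole of $z$ in the upward direction. The image $\varphi_0(D_a)$ is a direction at the vertex $\varphi_0(\eta_a)\in\Gamma$. Choose a coordinate $w$ on it in the same way, using points of $P_1$. Center it at the critical value $v'$ if $D_a$ contains a critical point $c'$, and at $\varphi(a)$ otherwise. By Proposition~\ref{P:adm}, the zeros, poles and ones of $w\circ\varphi$ have $z$-coordinates in $\PP^1(R)$. Factoring $w\circ\varphi$, we find
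\begin{equation}\label{E:local}
w\circ\varphi=\gamma\,u^m,\qquad \gamma\in R^\times,\quad u\in R[[z]],\quad u(0)\in\mm,\quad u'(0)\in R^\times,
\end{equation}
where $m=2$ in the critical case and $m=1$ otherwise.

Write $\alpha\sim_k\beta$ if $\alpha/\beta\in R^\times(1+\pi^kA^\circ)$. For units of $A$, the relation $\alpha^2\sim_k\beta^2$ implies $\alpha\sim_k\beta$. We claim that for all $k\ge1$,
\begin{equation}\tag{$H_k$}
z_a(x)-z_a(y)\sim_k\eps^{L[x\vee y,\,\eta_a]}\qquad(x\ne y\text{ in }X\cap D_a).
\end{equation}
For $k=1$, both sides are units of $A$ of the same absolute value. Assume $(H_k)$. Taking $y=a$ gives $z_a(x)\in\mm+\pi^{k+1}A^\circ$. So the value of any invertible power series over $R$ at such arguments is $\sim_{k+1}1$.

We prove $(H_{k+1})$ by induction on $n=n(x\vee y)$. By $(*)$ and the inductive hypothesis,
\begin{equation}\label{E:w}
w(x')-w(y')\sim_{k+1}\eps^{L[x'\vee y',\,\varphi_0(\eta_a)]}
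\end{equation}
for distinct $x',y'\in X\cap\varphi_0(D_a)$ with $n(x'\vee y')<n$. Also $z(x)-z(y)\sim_{k+1}u(x)-u(y)$. If $m=1$, then \eqref{E:local} and \eqref{E:w} finish the step. Suppose $m=2$, so that $c',v'\in X$. We may assume that $|u(x)|\le|u(y)|$. Then $n(y\vee c')\le n$, and \eqref{E:w} for the pair $\varphi(y),v'$ gives
\[
u(y)\sim_{k+1}\eps^{L[y\vee c',\,\eta_a]} .
\]

\textbf{Case 1: $|u(x)|<|u(y)|$.} Here $(H_k)$ and \eqref{E:local} give $u(x)/u(y)\in\mm+\pi^{k+1}A^\circ$. Thus $u(x)-u(y)\sim_{k+1}u(y)$, and $x\vee y=y\vee c'$.

\textbf{Case 2: $|u(x)|=|u(y)|$.} Now $u(x)\sim_{k+1}u(y)$. At least one of $u(x)\pm u(y)$ has absolute value $|u(y)|$, and it is then $\sim_{k+1}u(y)$. If this holds for the difference, we are done. Otherwise we apply \eqref{E:w} to the numerator of
\[
u(x)-u(y)=\frac{w(\varphi(x))-w(\varphi(y))}{\gamma\,(u(x)+u(y))}.
\]
The resulting exponent is $L[x\vee y,y\vee c']+2L[y\vee c',\eta_a]-L[y\vee c',\eta_a]$, as required.

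This proves $(H_k)$ for all $k$. Since $R$ is closed in $A$, the two sides of $(H_k)$ differ by a unit of $R$. The first assertion now follows from $(*)$.

Let $\mathcal F$ be the field generated over $K$ by the cross-ratios of $P$. It is a finitely generated field of algebraic functions on $\Rat_d$. A rational function is determined by its values on an infinite set, so $\trdeg_K\mathcal F=N$. By Cohen's structure theorem, $R$ is finite over a power series ring over $K^\circ$ in $\dim R-1$ of its elements. The differentials of the elements of $R$ therefore have rank at most $\dim R-1$ on $\Lambda$. Hence $\dim R-1\ge N$.
\end{proof}

We record one more relation. By (T1), an arc $\alpha$ is a finite union of segments, each mapped onto an edge $e'$ of $T$ with some multiplicity $m$. Put $M=d!$. Proposition~\ref{P:adm}, applied over a finite extension of $R$, shows that
\begin{equation}\label{E:arc}
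\prod_{e\subset\alpha}\eps_e^{M}\Big/\prod\eps_{e'}^{M/m}\ \in\ R^\times .
\end{equation}

\section{Counting Moduli}\label{S:count}

Since $T$ is infinite, some $e_1\in E$ lies in the support of infinitely many $L(e)$. Fix such an edge. In this section we consider a chain of primes
\[
0=\qq_0\subset\qq_1\subset\dots\subset\qq_j=\qq\subset R,\qquad j\ge1,
\]
in which $\qq_i$ is minimal over $\qq_{i-1}+(\eps_{e_i})$ for some $e_i\in E$ with $\eps_{e_i}\notin\qq_{i-1}$. Localizing at the successive $\qq_i$ shows that $\eps_{e_1},\dots,\eps_{e_j}$ are multiplicatively independent modulo $R_\qq^\times$.

Let $k_0=\FF_p$ if $p\in\qq$, and $k_0=K$ otherwise. Let $\kappa$ be the field generated over $k_0$ by the residues modulo $\qq$ of the cross-ratios of $P$. Transcendence degrees are taken over $k_0$.

\subsection{The Lower Bound}

\begin{prop}\label{P:lower}
We have $\trdeg\kappa\ge N+1-j$ if $p\in\qq$, and $\trdeg\kappa\ge N-j$ otherwise.
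\end{prop}

\begin{proof}
We have $\dim R/\qq\ge N+1-j$. This ring is finite over a quotient of a completion of the $K^\circ$-algebra generated by the residues of the $g_i$. So the stated bounds hold for the field generated by these residues. It remains to show that the residue of $\eps^L$ is algebraic over $\kappa$ when $L\in G_0$.

Let $\kappa'$ be the field generated by the residues of $\mathcal F\cap R$. Choose a valuation whose ring has a chain of primes lying over $\qq_1,\dots,\qq_j$, with maximal ideal over $\qq$. The values of the $\eps_{e_i}$ are rationally independent. Together with the bounds just obtained, this shows that the restriction of the valuation to $\mathcal F$ achieves equality in Abhyankar's inequality over $K$. Its residue field is therefore finitely generated, and so is $\kappa'$. It follows that $\kappa'^\times/(\kappa'\cap\bar\kappa)^\times$ is free abelian, as it embeds in a group of divisors.

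The proof of \eqref{E:arc} takes place over a localization of an integral extension of a $K^\circ$-algebra generated by finitely many cross-ratios of $P$. So the unit in \eqref{E:arc} has residue in $\bar\kappa$. Following the recursion that defines $L(e)$, we see that the same is true of $\eps_e/\eps^{L(e)}$. Since $\eps_e\in\mathcal F$, taking the residue of $\eps^L$ modulo $\bar\kappa^\times$ defines a homomorphism
\[
G_0\longrightarrow\kappa'^\times/(\kappa'\cap\bar\kappa)^\times .
\]
It is trivial because $\operatorname{Hom}(G_0,\ZZ)=0$.
\end{proof}

\subsection{The Tree at a Prime}

Normalize three points of $O$ to $0,1,\infty$, so that $\varphi\in\mathcal F(z)$. Choose a rank one valuation centered at $\qq$, and regard $\varphi$ as a function over the completed algebraic closure. The core $T_\qq$ of $P$ is obtained from $T$ by collapsing the edges with $\eps_e\notin\qq$. By our choice of $e_1$ it is still infinite. Its nodes and joints are defined as before, so a vertex is a node exactly when some node of $T$ collapses to it. Let $s(\qq)$ be the number of joints.

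The collapse is compatible with the action of $\varphi$ on nodes. In $T$, the orbit of a node reaches either one of finitely many joints or one of finitely many cycles of nodes. The same is therefore true in $T_\qq$.

A direction at a vertex of $T_\qq$ is \textbf{marked} if it meets $P$. It is an \textbf{orbit direction} if it meets $O$, and it is \textbf{free} if it is marked but does not meet $O$. By (T2), orbit directions and ramified directions map to marked directions.

Let $C=(x_i)_{i\in\ZZ/r}$ be a cycle of nodes of $T_\qq$ of exact period $r$. Write $\psi_i$ for the tangent map at $x_i$ and $\Phi=\psi_{r-1}\circ\dots\circ\psi_0$.

\begin{lem}\label{L:directions}
The orbit of a marked direction along $C$ is finite or contains a free direction.
\end{lem}

\begin{proof}
Otherwise it is an infinite sequence of distinct orbit directions. Eventually they contain no critical value, so by (T2) each maps onto the next. They then contain an infinite orbit in $O$, which must be a tail of the orbit of $v$. Thus all but finitely many points of $P$ lie in distinct directions at the points of $C$. This makes $T_\qq$ finite, a contradiction.
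\end{proof}

The next lemma transfers information from $\qq$ back to $\varphi_0$.

\begin{lem}\label{L:special}
Let $Q_i$ be finite sets of at least three orbit directions at $x_i$, such that $Q_{i+1}$ contains $\psi_i(Q_i)$ and the critical values of $\psi_i$. Choose a point of $O$ in each direction of $Q_i$, and let $\Gamma_i\subset T$ be the core of these points at $\varphi_0$. Then the $\Gamma_i$ are disjoint and $\varphi_0(\Gamma_i)\subset\Gamma_{i+1}$. For a valuation centered at the closed point of $R/\qq$, the map $\psi_i$ on the core of $Q_i$ has the same combinatorics, multiplicities and tangent maps at vertices as $\varphi_0$ on $\Gamma_i$.
\end{lem}

\begin{proof}
The tree $\Gamma_i$ collapses to $x_i$, which gives disjointness. Apply Proposition~\ref{P:adm}, over a finite extension of $R$, to a finite subset of $P$ containing $V$, the chosen points, and their images. In the fiber over $\qq$, the source component $x_i$ maps to the target component $x_{i+1}$ by $\psi_i$. The closures of these components form a semistable model of $\psi_i$. Its closed fiber is the part of the reduction of $\varphi_0$ belonging to the subtrees that collapse to $x_i$ and $x_{i+1}$. This proves the last assertion, and the inclusion follows from (T1) for $\psi_i$.
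\end{proof}

\subsection{The Upper Bound}

For a vertex $x$ of $T_\qq$, let $\kappa(x)$ be generated over $k_0$ by the cross-ratios of the marked directions. These fields generate $\kappa$. If $x$ is a node, let $f(x)$ be its number of free directions. For a cycle of nodes $C$, let $\kappa(C)$ be the compositum of the $\kappa(x_i)$, and put $f(C)=\sum f(x_i)$.

\begin{lem}\label{L:cycle}
If $\varphi_0$ is not exceptional, then $\trdeg\kappa(C)\le f(C)$. Suppose that equality holds and $p\notin\qq$.
\begin{enumerate}
\item If $\deg\Phi\ge2$, its multipliers are algebraic over $\kappa(C)$ and satisfy Proposition~\ref{P:moduli}(2).
\item If $\deg\Phi=1$, then $\Phi$ has finite order, or its multipliers are transcendental over $k_0$ and algebraic over $\kappa(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=f(C)$, and transport the free directions forward to directions $a_1,\dots,a_n$ at $x_0$. By Lemma~\ref{L:directions}, each transported marked direction is preperiodic for $\Phi$ or has some $a_i$ in its orbit. This applies in particular to the critical values of $\Phi$. Up to changes of coordinate, $\Phi$ has only finitely many decompositions. So unless $\Phi$ has finite order, $\kappa(C)$ lies in the algebraic closure $M$ of the field of moduli of $(\Phi;a_1,\dots,a_n)$.

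\textbf{Case 1: $\deg\Phi\ge2$.} It suffices to show that $\trdeg M\le n$. If not, Proposition~\ref{P:moduli} says that $\Phi$ is a non-isotrivial flexible Latt\`es map and that no $a_i$ is preperiodic. The return map at each $x_i$ is then postcritically finite and non-isotrivial, so it is also flexible Latt\`es. Its four postcritical directions form a set $Q_i$. None of them is free, so they are orbit directions, and Lemma~\ref{L:special} applies.

Either all the $\Gamma_i$ are points or all are segments. If they are points, $\Phi$ has good reduction and $\varphi_0$ satisfies (E1). If they are segments, $\Phi$ comes from a Tate curve, and it has multiplicity at least two everywhere on the core of $Q_0$. So $\varphi_0^r$ maps $\Gamma_0$ into itself with multiplicity at least two everywhere. No point of $\Gamma_0$ can enter an indifferent component. Hence $\Gamma_0\subset J$, which is (E2).

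\textbf{Case 2: $\deg\Phi=1$, of infinite order.} There are at least three marked directions, so some $a_i$ is not fixed. We may normalize to $\Phi(z)=\lambda z$ and $a_i=1$, or to $\Phi(z)=z+1$ and $a_i=0$. Then $\trdeg M\le n$, and equality requires the first form with $\lambda$ transcendental.

\textbf{Case 3: $\Phi$ of finite order.} Let $Q$ be the set of directions at $x_0$ whose entire orbit along $C$ consists of orbit directions. Every other marked direction is in the orbit of some $a_i$. Suppose that $\Phi$ is the identity and $|Q|\le3$, or that $\Phi$ is not the identity and $Q$ contains at most one non-fixed orbit. Then $(\Phi,Q)$ can be defined over $\overline{k_0}$, and the bound follows.

Otherwise $Q$ contains a set $Q_0$ made of four fixed directions or of two non-fixed orbits. By Lemma~\ref{L:special}, $\varphi_0^r$ maps $\Gamma_0$ onto itself with multiplicity one, and it permutes the outgoing directions labeled by $Q_0$ as $\Phi$ does. So $\Gamma_0$ lies in an indifferent component $U$. Each of these directions meets $O\subset J$, and therefore meets $\partial U$. Thus $|\partial U|\ge4$.

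Suppose that $\partial U$ lies in one cycle. The first return map of $U$ acts on its skeleton by an isometry that is transitive on the ends. Let $o$ be a fixed point of this isometry, and let $y$ be the point of $\Gamma_0$ nearest to $o$. At most one direction of $Q_0$ contains $o$, and it is fixed by $\Phi$. So we can find directions $D,D'$ of $Q_0$ that omit $o$ and lie in different $\Phi$-orbits. Some iterate $\varphi_0^t$ carries an end in $D$ to an end in $D'$. The paths from $o$ to these ends both pass through $y$, so $\varphi_0^t(y)=y$. As the $\Gamma_i$ are disjoint, $r$ divides $t$. But then $D$ and $D'$ lie in the same $\Phi$-orbit. This contradiction shows that $\varphi_0$ satisfies (E3).
\end{proof}

\begin{prop}\label{P:upper}
If $\varphi_0$ is not exceptional, then $\trdeg\kappa\le N-1-s(\qq)$. If equality holds, then $\trdeg\kappa(C)=f(C)$ for every cycle of nodes $C$, and the fields $\kappa(C)$ are algebraically independent over $k_0$.
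\end{prop}

\begin{proof}
Add the points of $P\smallsetminus O$ to $\Hull(O)$ one at a time. Each creates at most one new branch. Writing $\operatorname{val}(x)$ for the number of marked directions, we obtain
\[
\sum_{\text{nodes}}f(x)+\sum_{\text{joints}}(\operatorname{val}(x)-2)\le N-1 .
\]
A joint has $\trdeg\kappa(x)\le\operatorname{val}(x)-3$. A cycle of nodes has $\trdeg\kappa(C)\le f(C)$. At any other node $x$, the cross-ratios of the orbit directions are algebraic over $\kappa(\varphi(x))$ by (T3). So adjoining $\kappa(x)$ after $\kappa(\varphi(x))$ raises the transcendence degree by at most $f(x)$. Every node eventually reaches a joint or a cycle of nodes. Summing these bounds proves both assertions.
\end{proof}

\section{Density of Hyperbolicity}\label{S:density}

\begin{proof}[Proof of Theorem~A]
An algebraic hyperbolic function has a neighborhood of hyperbolic functions. So we may assume that we are in the setting of Proposition~\ref{P:ball}. Suppose that some algebraic $\varphi_0\in\Lambda$ is not exceptional. We derive a contradiction in three steps.

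\textbf{Step 1: A prime of characteristic zero.} Let $\qq_1$ be minimal over $(\eps_{e_1})$. Suppose that $\qq_j$ has been chosen with $s(\qq_j)\ge j-1$. Each collapsed edge cuts its collapsed subtree into two parts. If for some collapsed edge one part contains no node, then this edge is adjacent to a joint and so lies in $E$. We take it as $e_{j+1}$ and extend the chain. The number of joints strictly increases.

The process stops at some $\qq=\qq_j$. At that point each collapsed edge lies on a collapsed path between two nodes. In other words,
\begin{equation}\label{E:whole}
\text{the set of edges collapsed at $\qq$ is a union of whole arcs.}
\end{equation}
Proposition~\ref{P:upper} gives $\trdeg\kappa\le N-1-s(\qq)\le N-j$. Comparing with Proposition~\ref{P:lower}, we find that $p\notin\qq$, that $s(\qq)=j-1$, and that equality holds in Proposition~\ref{P:upper}.

\textbf{Step 2: An invariant family of arcs.} We now find the analog of a Thurston obstruction with eigenvalue one. Say that an edge or arc \textit{survives} if it is not collapsed at $\qq$. For a surviving arc $\alpha\subset\Gamma$, let $1_\alpha\in\QQ^E$ be its indicator vector. In the notation of \eqref{E:arc}, set
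\[
F_\alpha=\sum L(e')/m .
\]
This vector is nonnegative, and $\ell(F_\alpha)=\ell(1_\alpha)$. Let $\bar F_\alpha$ be obtained from it by setting the collapsed coordinates to zero.

By \eqref{E:arc}, each $1_\alpha-\bar F_\alpha$ is a linear relation among the surviving $\eps_e$ with $e\in E$, viewed in $\QQ\otimes(\operatorname{Frac}(R)^\times/R_\qq^\times)$. These elements span a space of dimension at least $j$. On the other hand, by \eqref{E:whole}, the surviving edges of $\Gamma$ outnumber its surviving arcs by exactly $s(\qq)=j-1$. So the relations are dependent: there are $\lambda_\alpha\in\QQ$, not all zero, with $\sum\lambda_\alpha1_\alpha=\sum\lambda_\alpha\bar F_\alpha$. The vectors $1_\alpha$ have disjoint supports, whence
\[
\sum|\lambda_\alpha|\,1_\alpha\ \le\ \sum|\lambda_\alpha|\,\bar F_\alpha\ \le\ \sum|\lambda_\alpha|\,F_\alpha
\]
in every coordinate. The positive form $\ell$ takes the same value on the two outer terms, so equality holds throughout.

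Let $\mathcal A$ be the union of the arcs with $\lambda_\alpha\ne0$. For each of them, we have shown that $F_\alpha$ is supported on $\mathcal A$. By the definition of formal length, the forward orbit of $\mathcal A$ under $\varphi_0$ is then a finite union of surviving edges, each of which lies in $\mathcal A$ or outside $\Gamma$. In particular this orbit is contained in $\Hull(O)\subset\Hull(J)$.

Since (E2) fails, $\mathcal A$ contains a segment of Fatou points. Some image of this segment lies in an indifferent component $U$. It lies in $\Hull(J)$, and hence in the skeleton of $U$. By \eqref{E:boundary}, the skeleton is a union of arcs, and one of these arcs survives.

\textbf{Step 3: The multipliers.} Follow the skeleton from this arc to a point of $\partial U$, and let $\beta$ be the last surviving arc on the way. Under $\varphi_0$ it is periodic and maps isometrically onto arcs, with multiplicity one at interior points. By \eqref{E:whole} and Proposition~\ref{P:adm}, the same holds in $T_\qq$.

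The ends of $\beta$ in $T_\qq$ lie in cycles of nodes $C_1$ and $C_2$, with return maps $\Phi_1$ and $\Phi_2$. A point of $\partial U$ collapses to one of these ends, so we may suppose that $\deg\Phi_1\ge2$. Take an iterate that fixes $\beta$ pointwise. Let $\mu_1$ and $\mu_2$ be the multipliers of its tangent maps at the two ends, in the directions along $\beta$. Its tangent maps at interior points have degree one, and therefore
\[
\mu_1\mu_2=1 .
\]

Apply the equality cases of Lemma~\ref{L:cycle} and Proposition~\ref{P:upper}, with a fixed isomorphism $\overline K\cong\CC$. If $C_1=C_2$, the displayed relation contradicts Proposition~\ref{P:moduli}(2). If $C_1\ne C_2$, the independence of $\kappa(C_1)$ and $\kappa(C_2)$ shows that $\mu_1,\mu_2\in\CC^\times$. Then $|\mu_1|>1$. If $\deg\Phi_2\ge2$, also $|\mu_2|>1$. If $\deg\Phi_2=1$, then $\Phi_2$ has finite order and $|\mu_2|=1$. In either case $|\mu_1\mu_2|>1$, which is the desired contradiction.
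\end{proof}

The two applications rest on the following criterion.

\begin{lem}\label{L:criterion}
Suppose that $\Sigma\cap J$ is finite for some choice of $\zeta$. Then \textup{(E2)} fails. Condition \textup{(E1)} can hold only for a cycle that meets $\Sigma\cap J$, and \textup{(E3)} only for a cycle of components that meets $\Sigma$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:sigma}. It shows that only countably many points of $J$ have two Julia directions, so $J$ contains no segment. A Latt\`es map is not a polynomial, and a type~II cycle whose return map has degree at least two lies in $J$. Finally, interior points of a skeleton have at least two Julia directions.
\end{proof}

\begin{proof}[Proof of Theorem~C]
A totally invariant component $U$ is attracting, since $\varphi$ is not injective on it. Choose $\zeta\in U$. Then $\Sigma\subset U$, and some iterate carries $\Sigma$ into a small attracting disk. Nearby functions have the same tree $\Sigma$ and the same property. By Lemma~\ref{L:criterion} none of them is exceptional, and Theorem~A applies.
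\end{proof}

\begin{proof}[Proof of Theorem~B]
By Theorem~A, it suffices to show that every quadratic function is hyperbolic or not exceptional. Place a non-repelling classical fixed point at $\infty$, and let $\lambda$ be its multiplier. If $\lambda=0$, then $\varphi$ is a polynomial, and the previous proof applies. Otherwise we may write
\[
\varphi(z)=\lambda^{-1}(z+z^{-1})+a,\qquad 0<|\lambda|\le1 .
\]
The critical points are $\pm1$. The ramification locus is the segment $[-1,1]$ by \cite[Thm.~C]{Fa}.

Suppose that $|\lambda|<1$. If $|a|>|\lambda|^{-1}$, both critical orbits tend to $\infty$. If $|a|\le|\lambda|^{-1}$, the whole segment $(0,\infty)$ is attracted to $\infty$. It contains $\Sigma$ when $\zeta=\zeta_{0,r}$ with $r$ large, and Lemma~\ref{L:criterion} applies.

Suppose that $|\lambda|=1$. If $|a|\le1$, then $\varphi$ has good reduction and is hyperbolic. So let $|a|>1$. On the points of diameter greater than $1$, the function $\varphi$ acts as $z\mapsto z/\lambda+a$, with multiplicity one. Over $\CC_p$ these points are periodic, so they lie in a fixed indifferent component $U$. The Gauss point $\zeta_{0,1}$ lies in $\partial U$, and it is the only ramified point of $\overline U$. By (D1), $\partial U$ is the cycle of $\zeta_{0,1}$, and its return map has degree $2$, which is not a square. For $\zeta=\zeta_{0,r}$ with $r>|a|$, we have
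\[
\Sigma=[\zeta_{0,1/r},\zeta_{0,r}]\subset\varphi^{-1}(U)\cup\{\zeta_{0,1}\}.
\]
Lemma~\ref{L:criterion} now shows that $\varphi$ is not exceptional.
\end{proof}

\end{document}
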